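\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,geometry}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\chr}{\mathrm{char}}
\newtheorem{mainth}{Theorem}
\newtheorem{maincor}[mainth]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{note}{Note}
\title{Four points decide whether a subspace of a classical polar space arises from its universal embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a classical polar space with universal embedding $\varepsilon$. The subspaces of $\Gamma$ of non-degenerate rank at least $2$ are known to arise from $\varepsilon$. We prove, with no hypothesis on the rank, that a subspace arises from $\varepsilon$ if and only if it contains the $\varepsilon$-preimage of the span of any $h$ of its points, and we find the least such $h\leq 4$ for every $\Gamma$. In non-degenerate rank at least $2$ we show that generation in $\Gamma$ takes at most nine more steps than generation in the projective space. Finally, we determine all thick-lined non-degenerate polar spaces of finite rank, embeddable or not, in which every maximal subspace is a hyperplane. This solves two problems of Cardinali, Giuzzi and Pasini.
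\end{abstract}

\section{The main results of this paper}

Let $\Gamma$ be a polar space and let $\varepsilon:\Gamma\to\PG(V)$ be an embedding defined over a division ring $\KK$. We call $\varepsilon$ {\em standard} if $\varepsilon(\Gamma)$ is the polar space of a pseudoquadratic form, or if $\chr(\KK)\neq2$ and $\varepsilon(\Gamma)$ is the polar space of an alternating form. The form may be degenerate and the rank may be infinite. Every relatively universal embedding of a non-degenerate polar space of rank at least $2$ is standard (Tits \cite[Chapter 8]{Tits}; see \cite[\S 2.3]{Pas} for arbitrary rank). In particular the universal embedding is standard whenever it exists.

A subspace $\cS$ of $\Gamma$ {\em arises from} $\varepsilon$ if it is the preimage of a subspace of $\PG(V)$. Cardinali, Giuzzi and Pasini \cite[Theorem 1]{CGP} proved that, if $\Gamma$ is non-degenerate of finite rank and $\varepsilon$ is universal, then every subspace of non-degenerate rank at least $2$ arises from $\varepsilon$. Pasini \cite[Proposition 2.5]{Pas} extended this to infinite rank. Their hypothesis on $\cS$ says that $\cS$ contains a {\em quadrangle}, namely an induced $4$-cycle of the collinearity graph. They leave out the subspaces of non-degenerate rank $1$, some of which arise from $\varepsilon$ while others do not. Our first theorem covers all subspaces.

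We say that $\cS$ is {\em $k$-closed} if $\varepsilon^{-1}(\langle\varepsilon(Y)\rangle_V)\subseteq\cS$ for every $Y\subseteq\cS$ with $|Y|\leq k$. We call $\varepsilon$ {\em orthogonal} if its form is quadratic. We call it {\em quaternionic} if $\KK$ is a quaternion division ring and the form is proportional to a $(\sigma,-1)$-quadratic form, with $\sigma$ the standard involution. Put
\[
h:=\begin{cases}
4&\text{if }|\KK|=2,\\
3&\text{if $|\KK|>2$ and $\varepsilon$ is orthogonal or quaternionic},\\
2&\text{in all other cases.}
\end{cases}
\]

\begin{mainth}\label{closed}
Let $\varepsilon$ be standard. A subspace of $\Gamma$ arises from $\varepsilon$ if and only if it is $h$-closed. Moreover, if $\Gamma$ is non-degenerate of rank at least $2$ and is not the $3\times3$ grid, then some $(h-1)$-closed subspace does not arise from $\varepsilon$.
\end{mainth}

In the $3\times 3$ grid all subspaces arise from $\varepsilon$. When $h=2$ and $\chr(\KK)\neq 2$ the criterion can be expressed by collinearity alone.

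\begin{maincor}\label{hyp}
Let $\Gamma$ be non-degenerate of rank at least $2$, with $\varepsilon$ standard, $h=2$ and $\chr(\KK)\neq2$. A subspace arises from $\varepsilon$ if and only if it contains the hyperbolic line $\{x,y\}^{\perp\perp}$ through any two of its non-collinear points $x,y$.
\end{maincor}
\begin{proof}
The sesquilinear form of $\varepsilon$ is non-degenerate in this case. If $H$ is the $2$-space spanned by $\varepsilon(x)$ and $\varepsilon(y)$, then $V=H\oplus H^\perp$ and $H^\perp$ is spanned by its singular vectors. Hence $\{x,y\}^{\perp\perp}$ is the preimage of $H^{\perp\perp}=H$, and Theorem \ref{closed} applies.
\end{proof}

For the subspaces treated in \cite{CGP} and \cite{Pas} we obtain a stronger conclusion. Given a set $X$ of points, put $X_0:=X$ and let $X_{j+1}$ be the union of $X_j$ and all lines with two points in $X_j$. Thus $\bigcup_jX_j$ is the subspace $\langle X\rangle_\Gamma$ generated by $X$. Let $X^{(j)}$ be the preimage of the set obtained from $\varepsilon(X)$ by $j$ steps of the same process in $\PG(V)$. So $p\in X^{(j)}$ if and only if $\varepsilon(p)$ lies in the span of at most $2^j$ points of $\varepsilon(X)$.

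\begin{mainth}\label{speed}
Let $\varepsilon$ be standard and suppose that $\langle X\rangle_\Gamma$ contains a quadrangle. Then
\[X_j\subseteq X^{(j)}\subseteq X_{j+9}\qquad\text{for every }j\geq0.\]
In particular, $\langle X\rangle_\Gamma$ arises from $\varepsilon$.
\end{mainth}

The theorems of \cite{CGP} and \cite{Pas} follow by taking the union over $j$. Our proof does not use them. We do not claim that $9$ is the least possible constant.

\begin{maincor}\label{gen}
Let $\Gamma$ be non-degenerate of rank at least $2$ and let $\varepsilon$ be standard. A set $X$ generates $\Gamma$ if and only if $\varepsilon(X)$ spans $\PG(V)$ and $X$ contains two distinct collinear points.
\end{maincor}
\begin{proof}
Both conditions are clearly necessary. If they hold, then $\langle X\rangle_\Gamma$ contains a quadrangle by Lemma \ref{quad} below, and we apply Theorem \ref{speed}.
\end{proof}

It is deduced in \cite[Corollary 2]{CGP} that maximal subspaces of rank at least $2$ are hyperplanes. Problems 4 and 5 of that paper concern maximal subspaces of rank $1$: do they exist when $\Gamma$ has rank greater than $2$, and must they be hyperplanes when $\Gamma$ has rank $2$? Petelczyc and \.Zynel \cite{PZ} had also asked whether maximal subspaces must be hyperplanes. We answer these questions without assuming embeddability. In particular, the next theorem applies to arbitrary thick generalized quadrangles, finite or infinite.

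\begin{mainth}\label{max}
Let $\Gamma$ be a non-degenerate polar space of finite rank $n\geq2$ with at least three points on every line. All maximal subspaces of $\Gamma$ are hyperplanes if and only if $\Gamma$ is one of the following:
\begin{itemize}
\item[{\rm (a)}] a finite square grid;
\item[{\rm (b)}] the hyperbolic quadric $Q^+(2n-1,2)$ with $n\equiv2,3\pmod 4$;
\item[{\rm (c)}] the parabolic quadric $Q(2n,2)$ with $n$ even;
\item[{\rm (d)}] the elliptic quadric $Q^-(2n+1,2)$ with $n\equiv0,3\pmod 4$.
\end{itemize}
In every other case $\Gamma$ has a maximal subspace of rank $1$ which is not a hyperplane, and which therefore arises from no embedding.
\end{mainth}

In infinite rank the dimension of $V$ plays a role.

\begin{mainth}\label{inf}
Put $\lambda:=\max(|\KK|,\aleph_0)$. Let $\Gamma$ be non-degenerate of infinite rank, with $\varepsilon$ standard and $|\KK|>2$. If $\dim(V)\leq\lambda$, then $\Gamma$ has a maximal subspace of rank $1$. On the other hand, over every field $\KK$ and in every dimension greater than $\lambda$ there is a non-degenerate polar space with a standard embedding, all of whose maximal subspaces are hyperplanes.
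\end{mainth}

\begin{note}
Closure under hyperbolic lines has been studied before. Cuypers \cite{Cuy} investigates the geometry formed by these lines. In \cite{CCGP} they are used to recognize the hyperplanes of a symplectic polar space that arise from its symplectic embedding. The subspaces of the thick non-embeddable polar spaces of rank $3$ are studied by Pasini and Van Maldeghem \cite{PVM}. None of these results is needed here.
\end{note}

\paragraph{Organization of this paper.} Section \ref{prel} fixes the notation. Theorem \ref{speed} is proved in Section \ref{secspeed} and Theorem \ref{closed} in Section \ref{secclosed}. Sections \ref{secmax} and \ref{secinf} are devoted to Theorems \ref{max} and \ref{inf}.

\section{Basic notions and known facts}\label{prel}

\subsection{Forms}

We follow \cite[Chapter 8]{Tits}. Vector spaces are right vector spaces. A standard embedding comes with an anti-automorphism $\sigma$ of $\KK$, a scalar $\eta$ and a trace-valued sesquilinear form $f$, linear in its second argument, such that $f(y,x)=f(x,y)^\sigma\eta$. Put $\Lambda:=\{t-t^\sigma\eta\mid t\in\KK\}$. Then $t^\sigma\Lambda t=\Lambda$ for $t\neq0$, and the pseudoquadratic form $Q:V\to\KK/\Lambda$ satisfies
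\[Q(xt)=t^\sigma Q(x)t,\qquad Q(x+y)=Q(x)+Q(y)+(f(x,y)+\Lambda).\]
Alternating forms in characteristic different from $2$ are included, as the case $\Lambda=\KK$, $Q=0$. A vector $x$ is {\em singular} if $Q(x)=0$, and then $f(x,x)=0$.

We identify $\Gamma$ with $\varepsilon(\Gamma)$. Its points are represented by the non-zero singular vectors, and collinearity is orthogonality with respect to $f$. Both relations are denoted by $\perp$. We say that a vector {\em belongs} to a set of points if it is zero or represents one of them. Brackets $\langle\cdot\rangle$ with no subscript denote linear spans. Since $Q(y+et)=Q(y)+(f(y,e)t+\Lambda)$ for singular $e$, we have:
\begin{equation}\label{lift}
\text{if $e$ is singular and $f(e,y)\neq0$, then $y+e\KK$ contains a singular vector.}
\end{equation}

The embedding is orthogonal precisely when $\Lambda=0$. This is always so if $|\KK|=2$. If $\Lambda\neq0$, we multiply $f$ and $Q$ by the inverse of a non-zero element of $\Lambda$, so that $1\in\Lambda$. As $\ell^\sigma\eta=-\ell$ for all $\ell\in\Lambda$, we then have
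\begin{equation}\label{norm}
\eta=-1,\qquad\sigma^2=\mathrm{id},\qquad 1\in\Lambda=\{t+t^\sigma\mid t\in\KK\}.
\end{equation}
We assume (\ref{norm}) whenever $\Lambda\neq0$. If $\Lambda$ lies in the center $Z$ of $\KK$, then every $t\in\KK$ satisfies the equation $t^2-(t+t^\sigma)t+t^\sigma t=0$ with coefficients in $Z$. A non-commutative division ring that is quadratic over its center is a quaternion ring. Hence $\varepsilon$ is quaternionic precisely when $\KK$ is non-commutative and $\Lambda\subseteq Z$, and in that case $\Lambda=Z$.

A {\em hyperbolic plane} is a $2$-space $\langle e,e'\rangle$ with $e,e'$ singular and $f(e,e')=1$. A quadrangle will be represented by singular vectors $a,a',b,b'$ with $f(a,a')=f(b,b')=1$ and $\{a,a'\}\perp\{b,b'\}$. Its span $W$ satisfies $V=W\oplus W^\perp$.

\subsection{Polar spaces}\label{facts}

Let $\Gamma$ be non-degenerate of rank at least $2$, with at least three points on every line. A {\em hyperplane} is a proper subspace meeting all lines. A {\em partial ovoid} is a non-empty set of pairwise non-collinear points, that is, a subspace of rank $1$. It is {\em complete} if it lies in no larger partial ovoid. By Zorn's lemma, every partial ovoid lies in a complete one. In rank $2$, a partial ovoid which is a hyperplane is an {\em ovoid}. We shall use the following facts.

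Hyperplanes, such as the sets $p^\perp$, are maximal subspaces \cite[Lemma 7.5.1]{S}. If the rank is at least $3$, then every hyperplane contains a line and all lines have the same cardinality. If moreover the lines are finite, then $\Gamma$ is embeddable \cite[Chapters 8, 9]{Tits}.

If the rank is $2$, then either $\Gamma$ is a grid or it has an {\em order} $(s,t)$ with cardinals $s,t\geq2$. This means that every line has $s+1$ points and every point is on $t+1$ lines. If $s=2$, then $t$ is finite \cite{Cam} and $\Gamma$ is $Q(4,2)$ or $Q^-(5,2)$ \cite[Chapters 5, 6]{PT}.

\section{Subspaces containing a quadrangle}\label{secspeed}

In this section and the next, $\varepsilon$ is standard. Note that if two orthogonal vectors belong to $X_j$, then all their linear combinations belong to $X_{j+1}$.

\subsection{Preliminary results}

\begin{lemma}\label{quad}
Let $X$ be a set of points with linear span $U$. The following are equivalent:
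\begin{itemize}
\item[{\rm (i)}] $\langle X\rangle_\Gamma$ contains a quadrangle;
\item[{\rm (ii)}] two points of $X$ span a line of $\Gamma$ with no point in $U^\perp$;
\item[{\rm (iii)}] $X_2$ contains a quadrangle.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that (ii) fails and put $R:=U\cap U^\perp$. Any two orthogonal vectors of $X$ are then dependent modulo $R$. So any two orthogonal vectors in the union of the spaces $x\KK+R$, $x\in X$, lie together in one of these spaces. The singular points of this union thus form a subspace containing $X$, all of whose lines meet $R$. No side of a quadrangle in $U$ meets $R$, so (i) fails.

Let $L$ be a line as in (ii). There are $d,d'\in X$ such that $d^\perp\cap L$ and $d'^\perp\cap L$ are distinct points $p,p'\in X_1$. Let $d''\in X_2$ be the point of the line $p'd'$ collinear with $d$. Then $d''\neq p'$, whence $d''\not\perp p$. So $p,p',d'',d$ is a quadrangle and (iii) holds. Clearly (iii) implies (i).
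\end{proof}

In the next two lemmas $a,a',b,b'$ is a quadrangle with span $W$.

\begin{lemma}\label{base}
Let $Y$ be a set of points containing this quadrangle and let $x$ be a vector of $Y$. Every singular vector $z\in x+W$ outside $W^\perp$ belongs to $Y_6$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $f(z,a)\neq0$. Put $x':=x+b$ if $x$ is orthogonal to both $b$ and $b'$, and $x':=x$ otherwise. Then $x'\in Y_1$, and $x'$ is non-orthogonal to at least one of $b,b'$. Hence some vector $p\in Y_1$ of the form $a'+b\mu$ or $a'+b'\mu$ is orthogonal to $x'$. As $f(p,a)\neq0$, there is $y\in x'+p\KK$ with $f(y,a)=f(z,a)$. We have $y\in Y_2$ and $z-y\in W\cap a^\perp=\langle a,b,b'\rangle$.

Rescale $a$ so that $f(y,a)=1$, and add multiples of $a$ to $b$ and $b'$ so that both become orthogonal to $y$. This changes neither $f(b,b')$ nor the lines $\langle a,b\rangle$ and $\langle a,b'\rangle$, which lie in $Y_1$. Write $z=y+a\alpha+b\beta+b'\gamma$. Since $z$ is singular, $\alpha+\beta^\sigma\gamma=t-t^\sigma\eta$ for some $t\in\KK$. Consider the following vectors of $Y_1$:
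\[
\begin{array}{ll}
w_1:=b(\beta-1),&w_2:=b't-a(\beta-1)^\sigma t,\\[2pt]
w_3:=b-at^\sigma\eta,\qquad&w_4:=b'(\gamma-t)-a\beta^\sigma(\gamma-t).
\end{array}
\]
Each $w_i$ is orthogonal to $y+w_1+\dots+w_{i-1}$, and
\[w_1+w_2+w_3+w_4=a(t-t^\sigma\eta-\beta^\sigma\gamma)+b\beta+b'\gamma=z-y.\]
So four more steps lead from $y$ to $z$.
\end{proof}

\begin{lemma}\label{split}
Let $z\notin W^\perp$ be singular and let $u\in V$. There is $y\in u+W$ such that $y$ and $z-y$ are singular, mutually orthogonal and outside $W^\perp$.
\end{lemma}
\begin{proof}
Each of $\langle a,b\rangle$ and $\langle a',b'\rangle$ contains a non-zero vector orthogonal to $z$. These two vectors are independent and $f$ is non-degenerate on $W$. So one of them, say $p$, is not orthogonal to the whole of the $3$-space $W\cap z^\perp$. We can therefore choose $y_0\in u+W$ with $f(z,y_0)=0$ and $f(p,y_0)\neq0$. By (\ref{lift}) there is a singular $y\in y_0+p\KK$. It is orthogonal to $z$, so $z-y$ is singular and orthogonal to $y$. Finally $f(p,y)=-f(p,z-y)\neq0$.
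\end{proof}

\subsection{Proof of Theorem \ref{speed}}

The inclusion $X_j\subseteq X^{(j)}$ is immediate. By Lemma \ref{quad}, $X_2$ contains a quadrangle $a,a',b,b'$. Let $W$ be its span. We claim that
\begin{itemize}
\item[] if $z\notin W^\perp$ is singular and is congruent modulo $W$ to a sum of $2^j$ vectors of $X$, then $z\in X_{j+8}$.
\end{itemize}
For $j=0$ this is Lemma \ref{base} with $Y=X_2$. For $j>0$, let $u$ be the sum of the first $2^{j-1}$ vectors and take $y$ as in Lemma \ref{split}. By induction, $y$ and $z-y$ belong to $X_{j+7}$. They are orthogonal, so $z\in X_{j+8}$.

Now let $z\in X^{(j)}$. If $z\notin W^\perp$, the claim applies to $z$. Otherwise it applies to $z+a$, which is orthogonal to $a$, and so $z\in X_{j+9}$. \hfill$\Box$

\section{Proof of Theorem \ref{closed}}\label{secclosed}

\subsection{A lemma on division rings}

The following is a version of a classical lemma of Dieudonn\'e \cite{Die}; see also Herstein \cite{Her}. We include a proof valid in every characteristic.

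\begin{lemma}\label{ring}
Assume {\rm (\ref{norm})}. If $\Lambda\not\subseteq Z$, then $\Lambda$ generates $\KK$ as a ring.
\end{lemma}
\begin{proof}
The ring $R$ generated by $\Lambda$ is $\sigma$-invariant. For $x\in R$ and $t\in\KK$ we have
\begin{equation}\label{tw}
xt-tx^\sigma=(xt+(xt)^\sigma)-(t+t^\sigma)x^\sigma\in R.
\end{equation}
Hence, for $x,y\in R$ and every $t\in\KK$,
\[t(x^\sigma y^\sigma-y^\sigma x^\sigma)=(xyt-t(xy)^\sigma)-x(yt-ty^\sigma)-(xt-tx^\sigma)y^\sigma\in R.\]
So $R=\KK$ if $R$ is non-commutative.

Suppose that $R$ is commutative and let $\ell=s+s^\sigma$ be non-central. The derivation $\delta(t):=\ell t-t\ell$ vanishes on $R$ and takes values in $R$, by (\ref{tw}). Its kernel $C$ is the centralizer of $\ell$. Let $t\notin C$ and $c:=\delta(t)$. As $t+t^\sigma$ and $tt^\sigma$ lie in $\Lambda$, we get $\delta(t^\sigma)=-c$ and
\begin{equation}\label{conj}
ct^\sigma=tc.
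\end{equation}
Applying $\delta$ to (\ref{conj}) gives $-c^2=c^2$, so $\chr(\KK)=2$. Replacing $t$ by $t+y$ in (\ref{conj}) gives $y^\sigma=c^{-1}yc$ for all $y\in C$. Thus $\sigma$ both preserves and reverses products in $C$, and $C$ is commutative. As $c\in R\subseteq C$, it follows that $\sigma$ fixes $C$ elementwise.

Since $s+s^\sigma\neq0$, we conclude that $s\notin C$. So (\ref{conj}) holds for $t=s$ and for $t=s^\sigma$, with $c=\delta(s)=s^\sigma s-ss^\sigma\neq 0$. Then $s^\sigma s=c^{-1}ss^\sigma c=ss^\sigma$, because $c$ and $ss^\sigma$ lie in $R$. This contradicts $c\neq0$.
\end{proof}

\subsection{The criterion}

A subspace arising from $\varepsilon$ is $k$-closed for every $k$. Conversely, let $\cS$ be $h$-closed, with linear span $U$. If $U\subseteq U^\perp$, then $\cS$ is a projective subspace and we are done. So let $e$ be any vector of $\cS$ outside $U^\perp$. We use stereographic projection from $e$, as in classical M\"obius geometry. Put
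\[A:=\{y\in\cS\mid f(e,y)=1\}+e\KK.\]
As $\cS$ is $2$-closed, all singular vectors of $A$ belong to $\cS$.

\begin{lemma}\label{affine}
The set $A$ is an affine subspace of $V$.
\end{lemma}
\begin{proof}
Suppose first that $h\geq3$. Let $y$ be an affine combination of $h-1$ vectors of $A$. By (\ref{lift}), $y+e\KK$ contains a singular vector. This vector lies in the span of $e$ and $h-1$ further vectors of $\cS$, hence in $\cS$. So $y\in A$. Closure under affine combinations of two vectors characterizes affine subspaces when $|\KK|>2$, and three vectors suffice when $|\KK|=2$. This settles the case $h\geq3$.

Let $h=2$, so that (\ref{norm}) holds and $|\KK|>2$. Take singular $y_1,y_2\in A$ and put
\[u:=y_2-y_1,\qquad T:=\{\mu\in\KK\mid y_1+u\mu\in A\},\qquad D:=-Q(u)=f(y_2,y_1)+\Lambda.\]
We have $0,1\in T$, and we must prove that $T=\KK$.

The vectors $y_2+e\ell$ with $\ell\in\Lambda$ are singular, so they belong to $\cS$. For each $d\in D$ one of them, say $y$, satisfies $f(y,y_1)=d$. Then
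\[Q(y\mu+y_1(1-\mu))=\mu^\sigma d(1-\mu)+\Lambda.\]
Whenever this vanishes, $2$-closure yields $\mu\in T$. If $0\in D$, we take $d=0$ and get $T=\KK$. So assume $0\notin D$. For $\mu=d'^{-1}d$ with $d'\in D$ we have $\mu^\sigma d(1-\mu)=\mu^\sigma(d'-d)\mu\in\Lambda$. Hence $T$ contains the set
\[G:=\{d'^{-1}d\mid d,d'\in D\}.\]

Now let $\mu,\nu\in T$ be distinct and put $\delta:=\nu-\mu$. Apply the preceding paragraph to singular vectors chosen in $y_1+u\mu+e\KK$ and $y_1+u\nu+e\KK$. Their difference lies in $u\delta+e\KK$, and $u\perp e$. So $D$ is replaced by $\delta^\sigma D\delta$ and $G$ by $\delta^{-1}G\delta$. We obtain
\[\mu+g(\nu-\mu)\in T\qquad(\mu,\nu\in T,\ g\in G).\]
As $G=G^{-1}$, the maps $\rho_{\mu,g}:\nu\mapsto\mu+g(\nu-\mu)$ permute $T$. The composite $\rho_{\mu,g}\rho_{0,g^{-1}}$ is the translation by $(1-g)\mu$. So the additive group $T_0:=\{\tau\mid T+\tau=T\}$ satisfies $(1-g)T\subseteq T_0\subseteq T$ for all $g\in G$. Since $1\in T$, it follows that $T_0$ contains the additive group $I$ generated by all non-empty products of elements $1-g$.

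The group $I$ is closed under multiplication, and the elements $1-g$ are exactly the elements $d^{-1}\ell$ with $d\in D$ and $\ell\in\Lambda$. Fix $d\in D$. Then $-d^\sigma\in D$, so $(d^\sigma)^{-1}\in I$. Also $\ell d^\sigma=d^{-1}(d\ell d^\sigma)\in I$ for every $\ell\in\Lambda$. Therefore $I$ contains $d^\sigma$ and $\Lambda$.

If $\KK$ is non-commutative, then $\Lambda\not\subseteq Z$ because $h=2$, and $I=\KK$ by Lemma \ref{ring}. If $\KK$ is commutative, then $\sigma\neq\mathrm{id}$, since $0\neq\Lambda\neq\KK$. So $\Lambda$ is the fixed field of $\sigma$ and $\KK=\Lambda+\Lambda d^\sigma=I$. In both cases $T=\KK$.
\end{proof}

The set $A$ spans $U$. Indeed, $\langle A\rangle$ contains $e$ and every vector of $\cS$ outside $e^\perp$. Let $z\in\cS$ be orthogonal to $e$, and choose a singular $y\in A$. Some $z'\in z+e\KK$ is orthogonal to $y$. Then $z'$ and $y+z'$ belong to the subspace $\cS$, so $y+z\in A$ and $z\in\langle A\rangle$.

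By Lemma \ref{affine}, it follows that $A=\{y\in U\mid f(e,y)=1\}$. Thus $\cS$ contains all singular vectors of $U\setminus e^\perp$. Letting $e$ vary, we see that it contains all singular vectors of $U\setminus U^\perp$. Finally, if $z\in U\cap U^\perp$ is singular, then $e$ and $e+z$ are orthogonal vectors of $\cS$, whence $z\in\cS$. So $\cS$ arises from $\varepsilon$.

\subsection{Optimality}

Let $\Gamma$ be non-degenerate of rank at least $2$ and different from the $3\times 3$ grid. Choose a quadrangle $a,a',b,b'$, with span $W$.

If $h=2$, then $a+a'$ is singular by (\ref{norm}). So the subspace consisting of the two points $a,a'$ does not arise from $\varepsilon$.

If $h=4$, then $W^\perp\neq0$ contains a non-singular vector $v$. The quadric of $W+v\KK$ is $Q(4,2)$, which has an elliptic quadric of five points as a hyperplane section. Any four of these five points are independent. They form a $3$-closed subspace whose span contains the fifth point.

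If $h=3$ and $\varepsilon$ is orthogonal, take three points of the conic in $\langle a,a',b+b'\rangle$. They form a $2$-closed subspace, while the conic has at least four points.

Finally let $\varepsilon$ be quaternionic. Choose $d\in\KK\setminus Z$, and put $E:=Z+Zd$ and $u:=b+b'd$. Then $E$ is a $\sigma$-invariant field and $Q(u)=d+Z\neq0$. In $\Pi:=\langle a,a',u\rangle$ the only singular point orthogonal to $a$ is $a$, and likewise for $a'$. Hence $\Pi$ contains no line of $\Gamma$. Let $\cS$ consist of the singular points represented in $aE+a'E+uE$. For representatives $x,y$ of two of them in this set we have $c:=f(x,y)\in E\setminus\{0\}$. If $x+yt$ is singular, then $ct\in Z$ and so $t\in E$. Thus $\cS$ is $2$-closed. It spans $\Pi$, as it contains $a$, $a'$ and $a'+u+ad$. But for $\mu\notin E$ it misses the singular vectors of $a'+u\mu+a\KK$, which exist by (\ref{lift}).

This completes the proof of Theorem \ref{closed}. \hfill$\Box$

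\section{Maximal subspaces in finite rank}\label{secmax}

In this section $\Gamma$ satisfies the hypotheses of Theorem \ref{max}. We call a partial ovoid $P$ {\em forcing} if
\begin{itemize}
\item[(F1)] no proper subspace contains both $P$ and a line;
\item[(F2)] no hyperplane contains $P$.
\end{itemize}
A subspace properly containing a complete partial ovoid contains a line. So, if $P$ satisfies (F1), every complete partial ovoid containing $P$ is a maximal subspace. If $P$ is forcing, that subspace is not a hyperplane. For an induction on the rank we need a slightly stronger property:
\begin{itemize}
\item[$(*)$] $\Gamma$ has a maximal subspace $O$ of rank $1$ with a point $v\in O$ such that $O\setminus\{v\}$ lies in no hyperplane.
\end{itemize}
It holds whenever $\Gamma$ has a forcing partial ovoid which is not complete.

\subsection{Generalized quadrangles}

\begin{lemma}\label{grid}
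In a finite square grid every maximal subspace is a hyperplane. Every other grid has a forcing partial ovoid. A grid all of whose lines are infinite satisfies $(*)$.
\end{lemma}
\begin{proof}
Let the grid be $A\times B$, with $3\leq|A|\leq|B|$. Its proper subspaces containing a line are the lines and the sets $p^\perp$. So every partial ovoid with at least three points satisfies (F1). If $|A|=|B|$ is finite, all complete partial ovoids are ovoids, and the first claim follows. Otherwise the graph of a non-surjective injection $A\to B$ lies in no ovoid, so it is forcing. If $A$ is infinite, choose the injection so that it omits infinitely many elements. Its graph remains forcing when a point is removed.
\end{proof}

\begin{prop}\label{gq}
Let $\Gamma$ have rank $2$ and order $(s,t)$, with $s\geq3$ and $t\geq2$. Then $\Gamma$ has a forcing partial ovoid. If $s$ is infinite, then $(*)$ holds.
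\end{prop}
\begin{proof}
Fix a line $L$. We say that $P$ {\em blocks} $L$ if $P\cap L=\emptyset$ and every point of $L$ is collinear with a point of $P$. Such a set lies in no ovoid. So it is enough to find a partial ovoid $P$ which blocks $L$ and satisfies (F1), and which is not complete if $s$ is infinite.

\medskip\noindent
{\em Case 1: $t<s$.} We choose pairwise non-collinear points $p_x\in x^\perp\setminus L$, one for each $x\in L$. When $p_x$ is sought on a line $M\neq L$ through $x$, each earlier point $p_y$ rules out one of the $s$ points of $M\setminus L$.

If $s$ is infinite, we begin with an extra point $p\notin L$. We then choose the $p_x$ by transfinite recursion of length $s$, on lines missing $p$ and outside $p^\perp$. Fewer than $s$ points are ruled out at each step.

If $s$ is finite, only the last step can fail, and we prepare for it as follows. Take distinct $x_0,x_1,x_2\in L$, a line $M\neq L$ through $x_0$, a point $w\in M\setminus L$ and two further lines $N_1,N_2$ through $w$. Start with the points $p_{x_i}:=x_i^\perp\cap N_i$ for $i=1,2$, and choose $p_{x_0}$ last, on $M$. This is possible because $p_{x_1}$ and $p_{x_2}$ rule out the same point $w$.

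The set $P:=\{p_x\mid x\in L\}$ blocks $L$, and is not complete if $s$ is infinite. Let $\cS$ be a subspace containing $P$ and a line $N$. Every point of $\cS\setminus N$ is on a line of $\cS$ meeting $N$. If all these lines meet $N$ in the same point $r$, then $P\subseteq r^\perp$ and $|P|\leq t+1<s+1$, which is false. So $\cS$ contains two disjoint lines, and also the $s+1$ pairwise disjoint lines joining them. A point $c\notin\cS$ would be collinear with at least $s+1$ points of $\cS$, no two of them on the same line through $c$. This contradicts $t<s$. Hence (F1) holds.

\medskip\noindent
{\em Case 2: $t\geq s$.} Take a point $c\notin L$. Let $u$ be the point of $L$ collinear with $c$, and let $\cM$ be the set of the $t$ lines through $c$ other than $cu$. For $M\in\cM$ and $x\in L\setminus\{u\}$, let $p(x,M)$ be the point of $M$ collinear with $x$. For fixed $M$ this is a bijection from $L\setminus\{u\}$ to $M\setminus\{c\}$. Fix $y\in L\setminus\{u\}$ and distinct $M_1,M_2\in\cM$. Let $N_i$ be the line joining $y$ to $p(y,M_i)$.

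We shall choose a set $B$ of one or two non-collinear points of $y^\perp$, outside $L\cup c^\perp$. A line $M\in\cM$ will be called {\em bad} for $x$ if $p(x,M)$ is collinear with a point of $B$, and {\em good} for $x$ otherwise. Each line is bad for at most $|B|$ points. We need an injection $x\mapsto M_x$ from $L\setminus\{u,y\}$ to $\cM$ such that $M_x$ is good for $x$.

If $s$ is finite, let $B:=\{z_1\}$, where $z_1\in N_1$ is different from $y$ and $p(y,M_1)$. Take any injection $x\mapsto M_x$ from $L\setminus\{u\}$ to $\cM$ with $M_y=M_1$. The set of the $x$ for which $M_x$ is bad contains $y$. If it contains other points too, permute the lines assigned to its members cyclically. Discarding $y$, we obtain the required injection.

If $s$ is infinite, take distinct $x_1,x_2\in L\setminus\{u,y\}$. Let $z_1\in N_1$ be collinear with $p(x_1,M_2)$, and let $z_2\in N_2$ be collinear with $p(x_2,M_1)$. Then $z_i$ is neither $y$ nor $p(y,M_i)$, so we may take $B:=\{z_1,z_2\}$. The line $M_1$ is bad only for $y$ and $x_2$, and $M_2$ only for $y$ and $x_1$. As no line is bad for three points, at most two points of $L\setminus\{u,y\}$ have fewer than $s$ good lines. These can be assigned distinct good lines among $M_1,M_2$. The remaining points are assigned good lines by transfinite recursion.

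Let $T$ consist of the points $p(x,M_x)$, $x\in L\setminus\{u,y\}$, and of one point on each remaining line through $c$. We take the latter points different from $c$ and $u$ and collinear with no point of $B$. This is possible since $s+1>2+|B|$. Then $T\cup B$ is a partial ovoid. The set $P:=T\cup\{z_1\}$ blocks $L$, and is not complete if $s$ is infinite.

Let $\cS$ be a subspace containing $P$ and a line. Then $\cS$ contains a line through $z_1$. This line meets $c^\perp$ in a point outside $T\cup\{c\}$. So some line through $c$ has two points in $\cS$, and $c\in\cS$. As $T$ meets every line through $c$, we get $c^\perp\subseteq\cS$. Since $z_1\notin c^\perp$, the maximality of $c^\perp$ gives $\cS=\Gamma$.
\end{proof}

\subsection{Polar spaces with infinite lines}

\begin{prop}\label{infl}
If all lines of $\Gamma$ are infinite, then $(*)$ holds.
\end{prop}
\begin{proof}
We use induction on the rank $n$. For $n=2$ see Lemma \ref{grid} and Proposition \ref{gq}. Let $n\geq3$ and take non-collinear points $e,e'$. Then $\Delta:=\{e,e'\}^\perp$ is non-degenerate of rank $n-1$. Let $O$ and $v$ be as in $(*)$ for $\Delta$. For a subspace $\cS$ of $\Gamma$, let $\pi(\cS)$ be the set of points $x\in\Delta$ such that the line $ex$ contains a point of $\cS\setminus\{e\}$. This is a subspace of $\Delta$.

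Call a subspace $C\subseteq e^\perp$ a {\em complement} if $e\notin C$ and $\pi(C)=\Delta$. A complement meets each plane through $e$ in a line. So, for complements $C$ and $C'$, the subspace $\pi(C\cap C')$ meets every line of $\Delta$. If it contains $O\setminus\{v\}$, then it equals $\Delta$ and $C=C'$.

Choose a third point $y$ on the line $e'v$. Choose also $w_0\in\Delta\setminus(O\cup v^\perp)$, which exists because $\Delta\setminus v^\perp$ contains collinear pairs. As $y$ is collinear with neither $e$ nor $w_0$, it is collinear with a third point $w$ of the line $ew_0$. Let $z$ be a third point of the line $yw$. Then $z$ is collinear with neither $e$ nor $e'$.

For each $x\in O$ choose a point $p_x$ of the line $ex$, outside $\{e\}\cup e'^\perp\cup z^\perp$. We choose $p_v$ last. At most one complement contains all the other points $p_x$, and we take $p_v$ outside it. Then $T:=\{p_x\mid x\in O\}$ lies in no complement, and $P:=T\cup\{e',z\}$ is a partial ovoid.

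Let $\cS$ be a subspace containing $P$ and a line. It contains a line through $e'$, hence a point $x\in\Delta$. Suppose that $e\notin\cS$. Then $x\notin O$, since otherwise $x$ and $p_x$ would be two points of $\cS$ on $ex$. So $\pi(\cS)$ properly contains $O$, and $\pi(\cS)=\Delta$. Thus $\cS\cap e^\perp$ is a complement containing $T$, a contradiction.

Therefore $e\in\cS$. Now $\cS$ contains in turn $O$, $y$, $w$ and $w_0$. By the maximality of $O$ it contains $\Delta$, hence $e^\perp$. As $e'\in\cS$, we have $\cS=\Gamma$. So $P$ satisfies (F1).

Finally, suppose that a hyperplane $H$ contains $P\setminus\{z\}$. Then $e\in H$, for otherwise $H\cap e^\perp$ would be a complement containing $T$. So $O\subseteq H$. Since $O$ lies in no hyperplane of $\Delta$, we get $\Delta\subseteq H$ and again $H=\Gamma$, which is absurd. Hence any complete partial ovoid containing $P$ satisfies $(*)$, with $z$ as the distinguished point.
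\end{proof}

\subsection{Polar spaces over finite fields}

Let $\varepsilon$ be a standard embedding of $\Gamma$. By Corollary \ref{gen}, a partial ovoid spanning $V$ satisfies (F1). It is forcing if the rank is at least $3$, since hyperplanes then contain lines. These remarks and the following converse also hold in infinite rank.

\begin{lemma}\label{nospan}
If no partial ovoid spans $V$, then every maximal subspace is a hyperplane arising from $\varepsilon$.
\end{lemma}
\begin{proof}
By the hypothesis and Corollary \ref{gen}, no proper subspace spans $V$. So a maximal subspace lies in a hyperplane section of $\Gamma$, and is equal to it.
\end{proof}

Call a subspace $U$ of $V$ {\em ample} if it contains a partial ovoid $O\cup\{u,u'\}$, where $O$ spans $U$ and $u,u'$ are two points outside $O$.

\begin{lemma}\label{step}
Let $|\KK|>2$. If $U$ is ample and $H\subseteq U^\perp$ is a hyperbolic plane, then $U+H$ is ample. Its spanning set can be chosen to contain the given spanning set $O$ of $U$.
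\end{lemma}
\begin{proof}
Let $H=\langle e,e'\rangle$ and $c:=f(u,u')$. Choose non-zero $\alpha,\beta\in\KK$ with $c+\eta\alpha\neq0$ and $c+\beta\neq0$. The four singular vectors
\[u+e,\qquad u+e',\qquad u'+e\alpha,\qquad u'+e'\beta\]
are orthogonal to no point of $O$. The values of $f$ on their six pairs are $1$, $c$, $c+\beta$, $c+\eta\alpha$, $c$ and $\alpha^\sigma\beta$, all non-zero. The first two vectors span $U+H$ together with $O$.
\end{proof}

\begin{prop}\label{fin}
If $2<|\KK|<\infty$ and $\Gamma$ has finite rank at least $3$, then $V$ is ample.
\end{prop}
\begin{proof}
By Lemma \ref{step}, it suffices to find, in each family of finite classical spaces, a member $U$ of rank at most $3$ with a spanning partial ovoid of at least $\dim(U)+2$ points. The full point set of the member of rank $1$ will do in the following families:
\[
\begin{array}{l|c|c}
\text{family}&\dim(U)&\text{number of points}\\ \hline
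\text{symplectic over }\FF_q,\ q\text{ odd}&2&q+1\\
\text{hermitian of even dimension over }\FF_{q^2},\ q\geq3&2&q+1\\
\text{hermitian of odd dimension over }\FF_{q^2}&3&q^3+1\\
\text{parabolic over }\FF_q,\ q\geq4&3&q+1\\
\text{elliptic over }\FF_q,\ q\geq3&4&q^2+1
\end{array}
\]
For hyperbolic quadrics with $q\geq5$, regard $Q^+(3,q)$ as $\PG(1,q)\times\PG(1,q)$ and take the graph of a transposition. It is an ovoid with $q+1\geq6$ points. It lies in no plane, since the transposition fixes at least three points and so is not a projectivity.

Four families remain. For hermitian forms over $\FF_4$ and symmetric forms over $\FF_3$, take a basis $a_0,\dots,a_m$ with Gram matrix $\mathrm{diag}(-1,1,\dots,1)$. Here $\omega^\sigma=\omega^{-1}$ for all $\omega\neq0$. So the vectors $a_0+a_i\omega$, with $1\leq i\leq m$ and $\omega\neq0$, form a spanning partial ovoid. This gives $9$ points of $H(3,4)$, $8$ points of $Q(4,3)$ and $10$ points of $Q^+(5,3)$.

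For $Q^+(5,4)$, use the form $\sum_{i<j}x_ix_j$ on $\FF_4^6$. It is non-degenerate and defined over $\FF_2$, so it is hyperbolic over $\FF_4$. With $\omega^2+\omega+1=0$, take the six basis vectors together with
\[(1,\omega,\omega^2,1,\omega,\omega^2)\quad\text{and}\quad(1,\omega,\omega^2,1,\omega^2,\omega).\]
These eight vectors are singular. The formula $f(x,y)=(\sum x_i)(\sum y_i)+\sum x_iy_i$ shows that no two of them are orthogonal.
\end{proof}

\begin{prop}\label{bin}
A non-degenerate quadric of finite rank $n\geq2$ over $\FF_2$ has a partial ovoid spanning $V$ if and only if it is not listed in {\rm (b)--(d)} of Theorem {\rm \ref{max}}.
\end{prop}
\begin{proof}
Put $N:=\dim(V)$. Such a partial ovoid exists if and only if $V$ has a basis of pairwise non-orthogonal singular vectors. This means that $Q$ is equivalent to $Q_N:=\sum_{i<j}x_ix_j$. We recall the well known determination of the type of $Q_N$.

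For odd $N$ the radical of the bilinear form is spanned by the all-one vector. So $Q_N$ is non-degenerate precisely when $\binom N2$ is odd, that is, when $N\equiv3\pmod4$. For even $N$ the bilinear form is non-degenerate, and
\[\sum_x(-1)^{Q_N(x)}=\sum_w\binom Nw(-1)^{\binom w2}=2^{N/2}\Bigl(\cos\frac{N\pi}4+\sin\frac{N\pi}4\Bigr).\]
Hence $Q_N$ is hyperbolic for $N\equiv0,2\pmod8$ and elliptic for $N\equiv4,6\pmod8$. Now substitute $N=2n$, $2n+1$ and $2n+2$ for the three types of quadrics.
\end{proof}

\paragraph{End of the proof of Theorem \ref{max}.} In cases (a)--(d) all maximal subspaces are hyperplanes, by Lemma \ref{grid}, Proposition \ref{bin} and Lemma \ref{nospan}. Let $\Gamma$ be none of these.

If $n\geq3$ and the lines are infinite, apply Proposition \ref{infl}. If $n\geq3$ and the lines are finite, then $\Gamma$ has a standard embedding, and Propositions \ref{fin} and \ref{bin} provide a forcing partial ovoid.

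If $n=2$, then Lemma \ref{grid}, Proposition \ref{gq} and Subsection \ref{facts} leave only $Q^-(5,2)$. This is the quadric of $Q_6$. The six basis vectors form a spanning partial ovoid. It is complete, as the only vector orthogonal to none of them is the all-one vector, which is non-singular. So it is a maximal subspace. It is not a hyperplane, since an ovoid would have nine points. \hfill$\Box$

\section{Maximal subspaces in infinite rank}\label{secinf}

We now prove Theorem \ref{inf}. For its first claim it suffices to construct a partial ovoid spanning $V$.

Let $\KK$ be finite, so that $\dim(V)=\aleph_0$ and $\dim(V^\perp)\leq1$. Let $V'$ be a complement of $V^\perp$. The orthogonal complement in $V'$ of finitely many mutually orthogonal hyperbolic planes is non-degenerate and spanned by singular vectors. By (\ref{lift}), each of its vectors lies in one of its hyperbolic planes. Running through a basis of $V'$, we can thus write $V$ as an orthogonal sum $V^\perp\oplus H_1\oplus H_2\oplus\cdots$ with hyperbolic planes $H_i$. By Proposition \ref{fin}, $V^\perp+H_1+H_2+H_3$ is ample. Lemma \ref{step} now yields an increasing chain of partial ovoids whose union spans $V$.

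Let $\KK$ be infinite and $\kappa:=\dim(V)\leq|\KK|$. Take a quadrangle $a,a',b,b'$ with span $W$, and a family $(v_i)_{i<\kappa}$ spanning $W^\perp$ with $v_0=v_1=v_2=0$. Let $q_i\in\KK$ represent $Q(v_i)$. We recursively choose singular vectors
\[x_i=a+v_i+bs_i+b't_i-a'(q_i+s_i^\sigma t_i).\]
For $j<i$ we have $f(x_j,a')=1$, and therefore
\[f(x_j,x_i)=c_0+c_1s_i+(c_2-s_i^\sigma)t_i,\]
where $c_0,c_1,c_2$ do not depend on $s_i$ or $t_i$. All but fewer than $|\KK|$ values of $s_i$ make $c_2-s_i^\sigma$ non-zero for every $j<i$. For each of them, all but fewer than $|\KK|$ values of $t_i$ make every $f(x_j,x_i)$ non-zero. In particular, we can take the first three pairs $(s_i,t_i)$ affinely independent, so that $a',x_0,x_1,x_2$ span $W$. Then $a'$ and the $x_i$ form a partial ovoid spanning $V$.

For the second claim, let $\KK$ be a field and let $V$ be the orthogonal sum of $\kappa>\lambda$ hyperbolic planes. We use the alternating form if $\chr(\KK)\neq2$ and the hyperbolic quadratic form if $\chr(\KK)=2$. In both cases $f$ is alternating. The {\em support} of a vector is the finite set of planes in which it has a non-zero component.

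At most $\lambda$ vectors have a given support. So a set of vectors spanning $V$ contains $\lambda^+$ vectors with distinct supports. By the $\Delta$-system lemma, $\lambda^+$ of these supports meet pairwise in one and the same finite set $R$. Two of the corresponding vectors, say $x$ and $y$, have the same component $r$ in the sum of the planes of $R$. Then $f(x,y)=f(r,r)=0$. Hence no partial ovoid spans $V$, and Lemma \ref{nospan} finishes the proof. \hfill$\Box$

\end{document}
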